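\documentclass{amsart}
\usepackage[a4paper,twoside]{geometry}
\usepackage{amssymb,amsthm}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}
\title[Universality of the anti-symmetric GUE minor process]{Universality of the Anti-Symmetric GUE Minor Process in Rhombus Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\small{\sc Abstract.}
Forrester and Nordenstam showed that the horizontal rhombi on a fixed number of lines at the corner of a large half hexagon converge weakly to the anti-symmetric GUE minor process. We replace the half hexagon by an arbitrary domain having such a corner, of height $p$ and depth $N$. The joint law of the first $n$ lines is shown to differ from the random matrix probability density function (PDF) by $O(n^2(1+p/N)^2/\sigma^2)$ in $\ell^1$, where $\sigma$ is the scale of the first particle. No limit shape is assumed, and the domain may have holes. For the half hexagon the bound is of order $n^2/\min(N,p)$, and we prove a matching lower bound. We also couple the particles to the eigenvalues, and give a necessary and sufficient condition for a sequence of domains to have this limit.
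\end{quote}

\section{Introduction}
The eigenvalues of the successive minors of a Hermitian matrix interlace, and so do the horizontal rhombi on successive vertical lines of a rhombus tiling. Johansson and Nordenstam \cite{JN} and Okounkov and Reshetikhin \cite{OR} found that near a straight boundary the second system converges to the first, the matrix being taken from the GUE. This was proved for trapezoids by Gorin and Panova \cite{GP} and Novak \cite{No}. Aggarwal and Gorin \cite{AG} proved it for simply connected domains which have three suitable adjacent sides of macroscopic length and converge to a piecewise smooth limit.

A zigzag wall changes the symmetry class. Forrester and Nordenstam \cite{FN} showed that for the regular half hexagon the limit is the minor process of an anti-symmetric Gaussian matrix. They also computed its correlations (see too \cite{De}) and their scaling limits. A related system for the half Aztec diamond was analyzed in \cite{FF}. For domains with a wall and a prescribed, regularly varying, last line, limit shapes were found in \cite{BG}, and Gaussian asymptotics of the relevant symplectic characters in a fixed number of variables are available from \cite{GP,Pa}. We are not aware of a counterpart of \cite{AG} in the presence of a wall. Moreover the limit theorems for minor processes just mentioned concern weak convergence of a fixed number of lines.

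Here we treat every finite domain whose first $N$ columns are those of a half hexagon with vertical side $p$. The definitions are in section 2. Line $k$ carries $\lfloor k/2\rfloor$ horizontal rhombi, or particles, at heights $y^{(k)}_1>y^{(k)}_2>\cdots$. Let $\cP^{(1,n)}$ be the law of the first $n$ lines in a uniformly random tiling. Let $\Gamma_{n,s}$ be the joint PDF of the positive eigenvalues $\lambda_i^{(k)}$, $k\le n$, of the minors of an anti-symmetric GUE matrix with entries of variance $s^2$. We compare the two by
\begin{equation}\label{Delta}
\Delta_n(s)=\min\Big(1,\ \sum_{\mathbf y}\big|\cP^{(1,n)}(\mathbf y)-\Gamma_{n,s}(\mathbf y)\big|\Big),
\end{equation}
the sum being over all interlacing lattice arrays. Our main result, theorem \ref{main}, gives an absolute constant $C$ such that
\begin{equation}\label{bound}
\Delta_n(\sigma)\le C\Big(1+\frac pN\Big)^2\frac{n^2}{\sigma^2},
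\qquad \sigma^2:=\E\big(y^{(2)}_1\big)^2-\frac14 .
\end{equation}
The domain outside the corner enters only through the number $\sigma$. In theorem \ref{coupling} we deduce a coupling of the tiling and the matrix for which
\begin{equation}\label{close}
|y_i^{(k)}-\lambda_i^{(k)}|\le \frac{n-k+1}{2}\qquad\text{for all $k\le n$ and all $i$}
\end{equation}
with probability at least $1-C(1+p/N)n/\sigma$. The soft edge, bulk and hard edge limits of the matrix process are therefore seen in the tilings themselves.

Theorem \ref{iff} determines exactly when the anti-symmetric GUE minor process is the limit as $N\to\infty$. The condition is that
\begin{equation}\label{kappa}
\kappa:=\frac1{(y^{(N)}_1)^2}\sum_{i=1}^{\lfloor N/2\rfloor}
\Big(\big(y_i^{(N)}\big)^2-\Big(\frac{N+1}2-i\Big)^2\Big)
\end{equation}
should tend to infinity in probability. For $p=O(N)$ this is equivalent to $\sigma\to\infty$. It may be compared with the condition which singles out the GUE among the ergodic measures of Olshanski and Vershik \cite{OV}.

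In section 5 we return to the half hexagon, with any ratio of sides, and show that
\begin{equation}\label{twosided}
c\,\frac{n^2}{\min(N,p)}\le\inf_{s>0}\Delta_n(s)\le\Delta_n(\sigma)\le C\frac{n^2}{\min(N,p)}
\end{equation}
for $2\le n\le c\sqrt{\min(N,p)}$. Thus both the rate and the range of $n$ in (\ref{bound}) are best possible. For $p=N$, the case of \cite{FN}, the range is $n=o(\sqrt N)$. We do not study local statistics beyond this range.

The plan of conditioning on a distant line, and of controlling that line by superposing two tilings, is taken from \cite{AG}. That work also needs local limit theorems in the bulk. With a wall no centring is required, and the elementary lemma \ref{loops} suffices. The conditioned system is treated in section 3. We start from a determinantal formula of the type found by Borodin and Olshanski \cite{BO} and Petrov \cite{Pe} for the unitary groups, and by Olshanski \cite{Ol} for the other classical groups. The main work is to compare it with a determinant of Hermite functions, uniformly in its size. For submatrices of invariant random matrices, Gaussian approximations in the Wasserstein metric were obtained by a different method in \cite{MM}.

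Throughout, $C$ and $c$ are positive absolute constants which may change from line to line. The constants implied by $O(\cdot)$ and $\asymp$ are also absolute.

\section{Domains with a corner}
Draw the triangular lattice so that its vertical lines have abscissae $k\in\mathbb Z$, and the unit edges on line $k$ have their midpoints at the heights
\[
\LL_k=\mathbb Z+\tfrac{k+1}2 .
\]
Let $p\ge1$ and $N\ge2$. The \emph{corner} of size $(p,N)$ is the polygon between lines $0$ and $N$ with left side $\{0\}\times[0,p]$, top side the segment from $(0,p)$ to $(N,p+N/2)$, and bottom side the zigzag through $(0,0),(1,\frac12),(2,0),(3,\frac12),\dots$. A \emph{domain with a corner} is a finite tileable union of lattice triangles which contains this polygon and has these three sides on its boundary. We choose a tiling of it uniformly at random.

A particle is the midpoint of a vertical edge of the corner which is the diagonal of a rhombus. These are the blue particles of \cite{FN}, whose coordinates are twice ours. As in \cite[\S2]{FN}, line $k\le N$ carries $\lfloor k/2\rfloor$ particles $y^{(k)}_i\in\LL_k$, and
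\[
y^{(k)}_1>y^{(k-1)}_1>y^{(k)}_2>y_2^{(k-1)}>\dots>0,
\]
which we write as $y^{(k)}\succ y^{(k-1)}$. Put $\ell=y^{(N)}$. For given $\ell$ the tilings of the corner correspond bijectively to the interlacing arrays ending in $\ell$, and they put no further constraint on the rest of the domain. Hence the array is uniform given $\ell$. We write $\cP_\ell$ and $\E_\ell$ for the conditional law and expectation.

Let $\phi$ be the standard normal density, $\mathrm{He}_j=(-1)^j\phi^{(j)}/\phi$ the Hermite polynomials, and $\psi_j=\mathrm{He}_j\,(\phi/j!)^{1/2}$ the orthonormal Hermite functions. Let $J_k$ be the list $k-2,k-4,\dots$, ending in $0$ or $1$, and set
\[
D_k(y)=\det\big[y_i^{\,j}/j!\big]_{1\le i\le\lfloor k/2\rfloor,\ j\in J_k}.
\]
We always write $m=\lfloor n/2\rfloor$. The matrix process is described as follows.

\begin{prop}[Theorem 3.3 in \cite{FN}, rescaled]\label{FNthm}
Let $A$ be real anti-symmetric with independent $N(0,s^2)$ entries above the diagonal, and let $\lambda^{(k)}$ be the positive eigenvalues of the top left $k\times k$ minor of $\ii A$. Then $\lambda^{(n)}$ has PDF
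\[
\gamma_{n,s}(y)=(2/s)^m\Big(\det\big[\psi_j(y_i/s)\big]_{i\le m,\ j\in J_n}\Big)^2,\qquad y_1>\dots>y_m>0,
\]
and $(\lambda^{(2)},\dots,\lambda^{(n)})$ has PDF $\Gamma_{n,s}=\gamma_{n,s}(y^{(n)})/D_n(y^{(n)})$ on interlacing arrays.
\end{prop}

Let $\rho_k=\{-\frac{k-1}2,\dots,\frac{k-1}2\}$ be the $k$ points of $\LL_k$ nearest the origin, and put
\[
b_k(z)=\prod_{a\in\rho_k}(z-a),\qquad B_k=b_k/k!,\qquad\text{so that}\quad
B_{k+1}(z+\tfrac12)-B_{k+1}(z-\tfrac12)=B_k(z).
\]
For a configuration $y$ on line $k$ define
\[
Q_k(y)=\sum_i\Big(y_i^2-\big(\tfrac{k+1}2-i\big)^2\Big),\qquad V_k(y)=Q_k(y)\Big/\binom k2 .
\]
Every term of $Q_k$ is non-negative. We abbreviate $Q=Q_N(\ell)$ and $V=V_N(\ell)$, so that (\ref{kappa}) reads $\kappa=Q/\ell_1^2$. Part (a) of the next lemma is in \cite[\S2]{FN}.

\begin{lemma}\label{count}
{\rm(a)} The number of lattice arrays ending in $y$ on line $k$, and the volume of the set of real such arrays, both equal $D_k(y)$.

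{\rm(b)} The integral of $D_k$ over the unit cube centred at $y$ is $D_k(y)$.

{\rm(c)} For $2\le n\le N$ we have $\E_\ell V_n(y^{(n)})=V$. In particular $\sigma^2=\E V$.
\end{lemma}
\begin{proof}
In $D_k$ we may replace $y^j$ by any monic polynomial of the same degree and parity. This gives (b), and also $D_k(y)=\det[B_j(y_i)]$.

Sum $D_{k-1}(x)$ over $x\prec y$ row by row. The entry $B_j(x_i)$ becomes $B_{j+1}(y_i)-B_{j+1}(y_{i+1})$. For $k$ odd the last lower limit is $0$, where the odd polynomials $B_{j+1}$ vanish, and row operations give $\det[B_{j+1}(y_i)]$. For $k$ even we get the determinant of $[B_{j+1}(y_i)]$ bordered by a last column of ones. In both cases the sum is $D_k(y)$. Integrals are treated in the same way. Since $D_2=1$, (a) follows.

Let $D_k^+$ be obtained from $D_k$ by replacing $B_{k-2}$ by $B_k$ in the first column. The same computation gives $\sum_{x\prec y}D^+_{k-1}(x)=D_k^+(y)$. The two leading coefficients of $B_k$ show that $D_k^+=\frac12V_kD_k$. By (a), the lines read from right to left form a Markov chain with transition probabilities $D_{k-1}(x)/D_k(y)$, and (c) follows.
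\end{proof}

By part (a), the sum in (\ref{Delta}) reduces to a sum over line $n$ alone,
\begin{equation}\label{oneline}
\Delta_n(s)=\min\big(1,\|\cP^{(n)}-\gamma_{n,s}\|_1\big).
\end{equation}
Here $\cP^{(n)}$ is the law of $y^{(n)}$, and $\|\cdot\|_1$ is the $\ell^1$ norm over $y_1>\dots>y_m>0$ in $\LL_n$.

The following is all that we need to know about the domain outside the corner. Put
\[
\eta_n=\E\min(1,n^2/\kappa).
\]
For the superposition of tilings used in the proof, see \cite{Ke,AG}.

\begin{lemma}\label{loops}
Let $Q'$ be an independent copy of $Q$, and let $\omega=|Q-Q'|/(Q+Q')$, with $0/0=0$. Then
\[
\Var Q\le (p+N/2)^2\,\E Q,\qquad \E\min(1,n^2\omega^2)\le2\eta_n .
\]
\end{lemma}
\begin{proof}
View two independent tilings as perfect matchings of the triangles. Their superposition $\mathcal S$ consists of doubled edges and disjoint simple loops. Given $\mathcal S$, each loop is shared out between the two matchings in one of two ways, independently and with equal probabilities. Both $Q+Q'$ and $\max(\ell_1,\ell_1')$ are determined by $\mathcal S$.

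Suppose that a loop meets the right side of the corner at heights $t_1>t_2>\cdots$. Orient it so that the edges of the first matching go from left-pointing to right-pointing triangles. It then crosses rightwards at particles of the first tiling, and leftwards at particles of the second. By the Jordan curve theorem these directions alternate along the side. So the loop contributes $\pm a$ to $Q-Q'$, where
\[
a=t_1^2-t_2^2+t_3^2-\cdots,\qquad 0\le a\le\max(\ell_1,\ell_1')^2 .
\]
Taking every sign positive gives a pair of tilings with the same $Q+Q'$. As $Q'\ge0$ for every tiling, the sum of $a$ over all loops is at most $Q+Q'$. Therefore
\[
\E\big[(Q-Q')^2\mid\mathcal S\big]=\sum a^2\le\max(\ell_1,\ell_1')^2(Q+Q').
\]
The first claim follows since $\ell_1\le p+N/2$. We also get $\E[\omega^2\mid\mathcal S]\le\max(1/\kappa,1/\kappa')$, and the second claim follows from Jensen's inequality.
\end{proof}

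\section{The conditioned particle system}
In this section $\ell$ is fixed. Let $\Lambda\subset\LL_N$ consist of the points $\pm\ell_i$, together with $0$ if $N$ is odd. Thus $\Pi(z)=\prod_{a\in\Lambda}(z-a)$ has degree $N$. For odd $r\ge1$, $2\le k<N$ and $0\le x\in\LL_k$ put
\begin{equation}\label{F}
F_{k,r}(x)=\sum_{a\in\Lambda,\ a>x}\frac{a^rB_{N-k-1}(a-x)}{\Pi'(a)} .
\end{equation}
These are discrete splines, as in \cite{Ol}. We derive the formula in the form that we need.

\begin{prop}\label{detformula}
For $2\le n<N$,
\[
\cP_\ell^{(n)}(y)\propto D_n(y)\det[F_{n,r}(y_i)]_{i\le m,\ r=1,3,\dots,2m-1}.
\]
\end{prop}
\begin{proof}
Set $F_{N,r}(x)=x^r/\Pi'(x)$ for $x\in\Lambda$, and zero otherwise. The difference equation for the $B_j$, together with $B_j(0)=0$ for odd $j$ and $B_j(\frac12)=0$ for even $j\ge2$, gives
\begin{equation}\label{Frec}
F_{k-1,r}(x)=\sum_{y\in\LL_k,\ y>x}F_{k,r}(y).
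\end{equation}
We claim that the number of arrays from $y$ on line $k$ to $\ell$ is proportional to $\det[F_{k,r}(y_i)]$, with $r$ running over the odd numbers below $k$. For $k=N$ this determinant is non-zero exactly when $y=\ell$.

Now sum over $y\succ x$. Row $i$ becomes $F_{k-1,r}(x_i)-F_{k-1,r}(x_{i-1})$, where $x_0=\infty$, and row operations remove the second term. This completes the step for $k$ odd. For $k$ even there is an additional row with $x_{k/2}=0$. By symmetry its entries are
\[
F_{k-1,r}(0)=\frac12\sum_{a\in\Lambda}\frac{a^rB_{N-k}(a)}{\Pi'(a)} .
\]
The residue at infinity shows that this is zero for $r\le k-3$ and non-zero for $r=k-1$. Expanding along this row proves the claim. It remains to multiply by the count in lemma \ref{count}(a).
\end{proof}

\subsection{Asymptotics}
Put $s=\sqrt V$ and $\eps=n/\sqrt\kappa$, and assume that $\eps\le\eps_0$, a small absolute constant. In particular $\kappa\ge4/\eps_0^2$ is large. From $Q\le N\ell_1^2/2$ and $\ell_1\ge(N-1)/2$ we have
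\begin{equation}\label{sizes}
\kappa\le N/2,\qquad \kappa\le4s^2,\qquad s\sqrt\kappa\le\ell_1\le Ns/\sqrt\kappa .
\end{equation}

Write $d=N-n-1$ and $r=n-1-j$, so that $j$ runs over $J_n$. Up to a constant, $F_{n,r}(x)$ is the integral of $z^rb_d(z-x)/\Pi(z)$ over the vertical line through $x$. Indeed the integrand is $O(z^{-2})$, and it has no pole at $x$, because $x\in\Lambda$ forces $d$ to be odd. Substitute
\[
x=s\xi,\qquad z=x+w,\qquad w=\frac{Ns}{\ii\theta}.
\]
Then $F_{n,r}(s\xi)$ is a non-zero constant multiple of
\begin{equation}\label{fj}
f_j(\xi)=\frac1{2\pi}\int_\R(\ii\theta)^j\Phi_j(\xi,\theta)\,d\theta,
\qquad \Phi_j=\frac{w^{j+2}z^rb_d(w)}{\Pi(z)} .
\end{equation}

\begin{lemma}\label{symbol}
There is an absolute $c_1>0$ such that, for complex $\xi,\theta$ with $t:=\max(|\xi|,|\theta|)\le c_1\sqrt\kappa$,
\[
\Phi_j=\exp\big(-\ii\xi\theta-\theta^2/2+E_j(\xi,\theta)\big),\qquad |E_j|\le C(nt^2+t^4)/\kappa .
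\]
The function $E_j$ is holomorphic. Its Taylor series in $\xi$ and $\ii\theta$ has real coefficients and only terms of even total degree.
\end{lemma}
\begin{proof}
By (\ref{sizes}) we have $|x/w|\le t^2/N$, $N/|w|\le2t/\sqrt\kappa$ and $\ell_1/|w|\le t/\sqrt\kappa$, and all three are small. Factor
\[
\Phi_j=\Big(1+\frac xw\Big)^r\cdot\frac{w^{-d}b_d(w)}{w^{-N}b_N(w)}\cdot\frac{b_N(w)}{b_N(z)}\cdot\frac{b_N(z)}{\Pi(z)}
\]
and expand the four logarithms in power series. The first is $O(nt^2/\kappa)$.

The sums of the $2q$-th powers over $\rho_{k+1}$ and over $\rho_k$ differ by at most $2(k/2)^{2q}$, as these sets interlace. So the second logarithm is $O(nN^2/|w|^2)=O(nt^2/\kappa)$.

Since $\rho_N$ is symmetric, the third is
\[
-\sum_{a\in\rho_N}\log\Big(1+\frac x{w-a}\Big)
=-\frac{Nx}w\Big(1+O\Big(\frac{N^2}{|w|^2}\Big)\Big)+O\Big(N\Big|\frac xw\Big|^2\Big)
=-\ii\xi\theta+O(t^4/\kappa).
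\]

The fourth is
\begin{equation}\label{Qq}
\sum_{q\ge1}\frac{Q^{(q)}}{qz^{2q}},\qquad
Q^{(q)}:=\sum_i\Big(\ell_i^{2q}-\big(\tfrac{N+1}2-i\big)^{2q}\Big)\in\big[0,\,q\ell_1^{2q-2}Q\big].
\end{equation}
As $Q/w^2=-(1-1/N)\theta^2/2$, this equals $-\theta^2/2+O((t^2+t^4)/\kappa)$.

Each of the four series has real coefficients in $\xi$ and $\ii\theta$, and is unchanged by $(x,w)\mapsto(-x,-w)$.
\end{proof}

Fix $R=c_0\sqrt\kappa$, where $c_0\le\min(1,c_1)/2$ is an absolute constant so small that
\begin{equation}\label{Esmall}
|E_j|\le t^2/8\qquad\text{for }t\le2R
\end{equation}
whenever $\eps_0$ is small enough. From now on $\eps_0$ is taken small in terms of $c_0$.

\begin{lemma}\label{tail}
For $s\xi\in\LL_n$ and $0<\xi\le R/4$,
\[
\int_{|\theta|>R}|\theta|^j|\Phi_j|\,d\theta\le2R^{j+1}e^{-R^2/8}.
\]
\end{lemma}
\begin{proof}
With $w=\ii u$ and $u_0=Ns/R$, the integral is
\begin{equation}\label{tailint}
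(Ns)^{j+1}\int_{-u_0}^{u_0}\Big|\frac{z^rb_d(\ii u)}{\Pi(z)}\Big|\,du .
\end{equation}
Let $\alpha_1\le\dots\le\alpha_N$ be the absolute values of the points of $\Lambda-x$, and $\alpha^0_1\le\dots\le\alpha^0_d$ those of the points of $\rho_d$. Since $\Lambda-x\subset\LL_d$, we have $\alpha_i\ge\alpha_i^0$. By (\ref{sizes}), $\alpha_N\le2\ell_1\le u_0$. Also $\sum_{i\le N}\alpha_i^2\ge\sum_{a\in\Lambda}a^2=2Q+\sum_{a\in\rho_N}a^2$, and so
\[
\sum_{i\le d}\big(\alpha_i^2-(\alpha_i^0)^2\big)\ge2Q-4(n+1)\ell_1^2\ge N^2s^2/2 .
\]

Put $\tau^2=u^2+\alpha_{d+1}^2\le2u_0^2$. At least $N/2\ge n+1$ points of $\Lambda$ are non-positive, so $\alpha_{d+1}\ge x$ and $|z|\le\tau$. The integrand in (\ref{tailint}) is therefore at most
\[
\tau^{r-n-1}\prod_{i\le d}\Big(\frac{u^2+(\alpha^0_i)^2}{u^2+\alpha_i^2}\Big)^{1/2}
\le\tau^{-j-2}\exp\Big(-\frac{N^2s^2}{4\tau^2}\Big).
\]
Since $R^2\ge4n\ge4(j+2)$, the right side increases with $\tau$ for $\tau^2\le2u_0^2$. It is thus at most $u_0^{-j-2}e^{-R^2/8}$, which gives the result.
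\end{proof}

We can now expand $g_j:=f_j/(j!\,\phi)^{1/2}$ in Hermite functions. The point is that the coefficients decay away from the diagonal, so that only the indices $j$ close to $n$ will contribute to the error.

\begin{lemma}\label{band}
There are real numbers $a_{ij}$ such that, for $j\in J_n$, $s\xi\in\LL_n$ and $0<\xi\le R/4$,
\[
g_j(\xi)=\psi_j(\xi)+\sum_{\substack{0\le i\le3n\\ i\equiv n\ (2)}}a_{ij}\psi_i(\xi)+O\big(\eps^22^{-n}e^{-\xi^2/16}\big),
\qquad |a_{ij}|\le C\eps^22^{-|i-j|}.
\]
\end{lemma}
\begin{proof}
Write $e^{E_j}=\sum_{k\ge0}e_k$, with $e_k$ homogeneous of degree $2k$ and $e_0=1$. Let $T=\sum_{k<n}e_k$ and $t_0=\kappa^{1/4}$. By lemma \ref{symbol}, $|E_j|\le C$ for $t\le t_0$. Cauchy's estimates show that the coefficients of $e_k$ are $O(t_0^{-2k})$ and that $|e_k|\le C(t/t_0)^{2k}$. Using $t=1$ instead, the coefficients of $e_1$ are $O(n/\kappa)$. It follows that
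\begin{equation}\label{taylor}
|T|\le C(2t/t_0)^{2n}\quad(t\ge t_0/2),\qquad
|e^{E_j}-T|\le C(2t/t_0)^{2n}e^{t^2/8}\quad(t\le2R).
\end{equation}
For the second bound, sum the tail of the series if $t\le t_0/2$, and otherwise use the first bound and (\ref{Esmall}).

In (\ref{fj}), move the segment $[-R,R]$ to $\theta=u-\ii\xi$, $|u|\le R$. On the two vertical pieces $|e^{-\ii\xi\theta-\theta^2/2}|\le e^{-R^2/2}$ and $|E_j|\le R^2/4$. On the line $\theta=u-\ii\xi$ we have $t^2=u^2+\xi^2$ and $e^{-\ii\xi\theta-\theta^2/2}=e^{-t^2/2}$. Lemma \ref{tail} and (\ref{taylor}) now give
\begin{multline}\label{approx}
\Big|f_j(\xi)-\frac1{2\pi}\int_{\R-\ii\xi}(\ii\theta)^je^{-\ii\xi\theta-\theta^2/2}\,T\,d\theta\Big|\\
\le C(2R)^ne^{-R^2/8}+C\int_\R t^j\Big(\frac{2t}{t_0}\Big)^{2n}e^{-3t^2/8}\,du .
\end{multline}
Divide by $(j!\,\phi(\xi))^{1/2}$. In the first term use $\xi\le R/4$. In the second use $\xi\le t$, $t^j/\sqrt{j!}\le4^je^{t^2/32}$ and $t^{2n}\le(32n)^ne^{t^2/32}$. The error becomes at most
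\[
C\big((2R)^ne^{-R^2/16}+(512\eps)^n\big)e^{-\xi^2/16}.
\]
This has the required size, because $2\le n\le\eps_0\sqrt\kappa$ and $R=c_0\sqrt\kappa$.

It remains to evaluate the main term of (\ref{approx}), whose contour may be moved back to $\R$. After the division, a monomial $\xi^a(\ii\theta)^b$ of $T$ with $a+b=2k$ contributes
\[
\big((j+b)!/j!\big)^{1/2}\,\xi^a\psi_{j+b}(\xi).
\]
By the recurrence $\xi\psi_i=\sqrt{i+1}\,\psi_{i+1}+\sqrt i\,\psi_{i-1}$, this is a combination of the $\psi_i$ with $|i-j|\le2k$ and $i\equiv j\pmod 2$, with coefficients at most $(12n)^k$. So $e_0$ contributes $\psi_j$, $e_1$ contributes coefficients $O(\eps^2)$, and $e_k$ with $k\ge2$ contributes coefficients at most $(C\eps)^k$. Summing over $k\ge\max(1,|i-j|/2)$ gives the bound on $a_{ij}$.
\end{proof}

\subsection{Comparison of the determinants}
Two general lemmas are required. In the first, $s$ is arbitrary.

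\begin{lemma}\label{poisson}
Let $s\ge1$, let $i,j\le3n$ have the parity of $n$, and let $G(\xi)=\xi^q\psi_i(\xi)\psi_j(\xi)$ with $q\in\{0,2,\dots,16\}$. Then
\[
\frac2s\sum_{0<x\in\LL_n}G(x/s)=\int_\R G(\xi)\,d\xi+O(e^{30n-s^2}),
\]
and the terms with $x/s>K$ contribute $O(e^{30n-K^2/8})$. In particular $\|\gamma_{n,s}\|_1=1+O(e^{-s^2/2})$ for $s^2\ge Cn$.
\end{lemma}
\begin{proof}
Cauchy's estimate for $\sum_i\mathrm{He}_i(z)t^i/i!=e^{zt-t^2/2}$ on $|t|=\sqrt i$ gives $|\mathrm{He}_i(z)|\le\sqrt{i!}\,e^{5i+|z|^2/16}$. Hence
\[
|G(\xi+\ii v)|\le C\exp(30n-\xi^2/4+3v^2/4).
\]
The case $v=0$ gives the tail bound. Shifting the contour by $|\zeta|$ shows that the Fourier transform of $G$ at $\zeta$ is $O(e^{30n-\zeta^2/4})$. Now $G$ is even, and vanishes at $0$ if $0\in\LL_n$, so Poisson summation gives the first claim. By the Cauchy--Binet formula, $\|\gamma_{n,s}\|_1$ is the determinant of these sums with $q=0$ and $i,j\in J_n$.
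\end{proof}

\begin{lemma}\label{slater}
Let $u_1,\dots,u_m$ and $v_1,\dots,v_m$ be real functions in $L^2$ of a measure on $\R$. Suppose that the Gram matrix of the $u_j$ has its spectrum in $[\frac12,2]$, and that $\delta^2:=\sum_j\|u_j-v_j\|^2\le c$. On ordered $m$-tuples, let $\alpha$ be $\det[u_j(x_i)]$ normalised in $L^2$. Then $\det[v_j(x_i)]$ has a multiple $\beta$ with $\langle\alpha,\beta\rangle=1$ and $\|\alpha-\beta\|\le C\delta$.
\end{lemma}
\begin{proof}
After a common linear change of both families, which multiplies $\delta$ by at most $\sqrt2$, the $u_j$ are orthonormal. In row vector notation write $v=u(I+M)+h$, with each $h_j$ orthogonal to all the $u_i$. Then $\|M\|\le C\delta\le\frac12$, so $v(I+M)^{-1}=u+\tilde h$ with $\sum\|\tilde h_j\|^2\le C\delta^2$. Let $\beta$ be the determinant formed from $u+\tilde h$. The Cauchy--Binet formula gives $\langle\alpha,\beta\rangle=1$ and
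\[
\|\alpha-\beta\|^2=\|\beta\|^2-1=\det\big[\delta_{ij}+\langle\tilde h_i,\tilde h_j\rangle\big]-1\le e^{C\delta^2}-1.\qedhere
\]
\end{proof}

\begin{thm}\label{fixed}
If $2\le n\le\eps_0\sqrt\kappa$ and $s^2=V$, then $\|\cP^{(n)}_\ell-\gamma_{n,s}\|_1\le Cn^2/\kappa$.
\end{thm}
\begin{proof}
Let $X=\{x\in\LL_n:0<x\le sR/4\}$. Since $y_1^2\le Q_n(y)+n^2/4$, lemma \ref{count}(c) and Markov's inequality give
\begin{equation}\label{markov}
\cP_\ell\big(y^{(n)}_1\notin X\big)\le Cn^2/R^2\le C\eps^2 .
\end{equation}
In $\ell^2(X)$ put $u_i(x)=\sqrt{2/s}\,\psi_i(x/s)$, for $i\le3n$ of the parity of $n$. By lemma \ref{poisson} and (\ref{sizes}), their Gram matrix is $I+O(e^{-c\kappa})$ in norm. Likewise the mass of $\gamma_{n,s}$ on $X^m$ and its total mass are both $1+O(e^{-c\kappa})$.

Let $M=[a_{ij}]_{i,j\in J_n}$. Its absolute row and column sums are $O(\eps^2)$, so $\|M\|\le\frac12$. Lemma \ref{band} says that, as row vectors indexed by $J_n$,
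\[
\sqrt{2/s}\,g(\cdot/s)=u(I+M)+h,
\]
where $h_j$ collects the remainder and the terms with $i\ge n$. Thus $\|h_j\|\le C\eps^22^{j-n}$ and $\sum_j\|h_j\|^2\le C\eps^4$. Lemma \ref{slater} therefore applies to $u$ and $v=u+h(I+M)^{-1}$, with $\delta\le C\eps^2$.

Since $D_n(y)\propto\det[\mathrm{He}_j(y_i/s)]$, proposition \ref{detformula} shows that $\cP_\ell^{(n)}$ is proportional to $\alpha\beta$ on $X^m$. As $\langle\alpha,\beta\rangle=1$, its conditional law on $X^m$ is exactly $\alpha\beta$. The normalised restriction of $\gamma_{n,s}$ to $X^m$ is $\alpha^2$. Finally $\|\alpha\beta-\alpha^2\|_1\le\|\beta-\alpha\|\le C\eps^2$, and (\ref{markov}) completes the proof.
\end{proof}

\section{Limit theorems for arbitrary domains}
\subsection{The local limit theorem}
Averaging theorem \ref{fixed} over $\ell$ produces a mixture of the $\gamma_{n,s}$. To replace it by a single one we expand to second order in the variance. Write $\gamma^v=\gamma_{n,\sqrt v}$.

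\begin{lemma}\label{scale}
For $v\ge Cn$ we have $\|v\,\partial_v\gamma^v\|_1\le Cn$ and $\|v^2\partial_v^2\gamma^v\|_1\le Cn^2$.
\end{lemma}
\begin{proof}
The dependence of $\gamma^v$ on $v$ is through the factor $v^{-\nu}e^{-Y}$, where $\nu=n(n-1)/4$ and $Y=\sum y_i^2/(2v)$. Hence
\[
v\,\partial_v\gamma^v=(Y-\nu)\gamma^v,\qquad v^2\partial_v^2\gamma^v=\big((Y-\nu)^2-2(Y-\nu)-\nu\big)\gamma^v .
\]
By lemma \ref{poisson},
\[
\big\|e^{\pm(Y-\nu)/n}\gamma^v\big\|_1=e^{\mp\nu/n}(1\mp1/n)^{-\nu}\big\|\gamma^{v/(1\mp1/n)}\big\|_1\le2e^{\nu/n^2}\le C .
\]
So $\|(Y-\nu)^k\gamma^v\|_1\le Cn^k$ for $k=0,1,2$, as required.
\end{proof}

\begin{thm}\label{main}
Consider any domain with a corner of size $(p,N)$, and let $2\le n\le N$.

{\rm(a)} If $\sigma>0$, then $\Delta_n(\sigma)\le C(1+p/N)^2n^2/\sigma^2$.

{\rm(b)} There is an $s>0$ with $\Delta_n(s)+n^2/s^2\le C\eta_n$.
\end{thm}
\begin{proof}
For $v>0$ let $U$ be $n(V/v-1)$ truncated to $[-1,1]$, that is, replaced by the nearer endpoint when it lies outside. We first show that
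\begin{equation}\label{mix}
\Delta_n(\sqrt v)\le C\big(\eta_n+\E U^2+|\E U|\big).
\end{equation}
The event $\mathcal G=\{n\le\eps_0\sqrt\kappa,\ |U|<1\}$ satisfies $\cP(\mathcal G^c)\le\eps_0^{-2}\eta_n+\E U^2$. If it is empty then (\ref{mix}) is trivial. Otherwise (\ref{sizes}) shows that on $\mathcal G$
\begin{equation}\label{vlarge}
v\ge2V/3\ge\kappa/6\ge n^2/(6\eps_0^2).
\end{equation}
So $\|\gamma^v\|_1\le2$, and lemma \ref{scale} applies throughout $[v/2,3v/2]$. By theorem \ref{fixed} and Taylor's formula, on $\mathcal G$
\[
\Big\|\cP_\ell^{(n)}-\gamma^v-\frac Un\,v\,\partial_v\gamma^v\Big\|_1\le C\Big(\frac{n^2}\kappa+U^2\Big).
\]
Take expectations, and use $|\E[U;\mathcal G]|\le|\E U|+\cP(\mathcal G^c)$ for the linear term. In view of (\ref{oneline}) this gives (\ref{mix}).

For (a) take $v=\sigma^2=\E V$, and put
\[
\delta=(p+N/2)^2/\E Q\le4(1+p/N)^2/\sigma^2 .
\]
By lemma \ref{loops} the variable $n(V/v-1)$ has mean zero and variance at most $n^2\delta$. Truncation changes it by at most its square. Hence $\E U^2$ and $|\E U|$ are at most $n^2\delta$. Also
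\[
\eta_n\le\cP(Q<\E Q/2)+2n^2\delta\le(4+2n^2)\delta,
\]
and (a) follows.

For (b) we may assume that $\eta_n$ is small, since otherwise $s=n$ will do. Then $\cP(V=0)\le\eta_n<\frac12$, so $\E U$ is positive for small $v$ and negative for large $v$. Choose $v=s^2$ with $\E U=0$. As a function of $\log V$, the variable $U$ is bounded by $1$ and has Lipschitz constant $n+1$. For an independent copy we therefore have $|U-U'|\le C\min(1,n\omega)$. Lemma \ref{loops} gives
\[
\E U^2=\tfrac12\E(U-U')^2\le C\eta_n,
\]
and so $\Delta_n(s)\le C\eta_n$. Finally $\cP(\mathcal G)\ge\frac12$, while (\ref{vlarge}) gives $\cP(\mathcal G)\,n^2/v\le6\eta_n$.
\end{proof}

\subsection{Coupling with the eigenvalues}
So far the matrix PDF has only been evaluated at lattice points. We now compare with the eigenvalues themselves.

\begin{thm}\label{coupling}
Let $2\le n\le N$ and $s>0$. The particles and the eigenvalues of proposition \ref{FNthm} can be coupled so that (\ref{close}) holds with probability at least $1-\Delta_n(s)-Cn/s$.
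\end{thm}
\begin{proof}
We may assume that $n/s$ is small and $\Delta_n(s)<1$. Let $[x]_k$ denote rounding of each coordinate to the nearest point of $\LL_k$.

In $L^2(0,\infty)$ take $u_j(x)=\sqrt{2/s}\,\psi_j(x/s)$ and $v_j(x)=u_j([x]_n)$, for $j\in J_n$. Then $\|u_j-v_j\|^2\le\|u_j'\|^2=(2j+1)/(4s^2)$, so lemma \ref{slater} applies with $\delta\le n/s$. Hence the PDF $\alpha^2$ of $\lambda^{(n)}$ is within $Cn/s$ in $L^1$ of $\beta^2/\|\beta\|^2$. Under the latter PDF the rounded vector has law $\gamma_{n,s}/\|\gamma_{n,s}\|_1$, which is within total variation distance $\Delta_n(s)$ of $\cP^{(n)}$. So we can arrange that $y^{(n)}=[\lambda^{(n)}]_n$ with the stated probability.

For a configuration $y$ on line $k$, let $H(y)$ be the $k\times k$ block diagonal matrix with blocks $\ii y_i\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and a final zero if $k$ is odd. For $O$ orthogonal, let $\mathsf m(y,O)$ be the $\lfloor(k-1)/2\rfloor$ largest eigenvalues of the top left minor of size $k-1$ of $OH(y)O^T$. If $O$ is Haar distributed then $\mathsf m(y,O)$ has PDF $D_{k-1}(x)/D_k(y)$ on $x\prec y$. For almost every $y$ this follows from proposition \ref{FNthm} and orthogonal invariance, and it extends to all $y$ with distinct positive entries by continuity.

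When $y$ has its entries in $\LL_k$, the set $\{x\prec y\}$ is a union of unit cubes centred at lattice points. By lemma \ref{count}(b), $[\mathsf m(y,O)]_{k-1}$ then has the law $D_{k-1}(x)/D_k(y)$ on lattice points. So with independent Haar matrices $O_k$, the recursions
\[
\lambda^{(k-1)}=\mathsf m(\lambda^{(k)},O_k),\qquad y^{(k-1)}=[\mathsf m(y^{(k)},O_k)]_{k-1}
\]
give both arrays their correct laws. By Weyl's inequality $\mathsf m(\cdot,O)$ does not increase distances in the maximum norm. Each step therefore adds at most $\frac12$ to the discrepancy.
\end{proof}

Suppose that $n\to\infty$ with $(1+p/N)n/\sigma\to0$, and take $s=\sigma$. For $n-k$ bounded, the error in (\ref{close}) is negligible against the spacing $\sigma n^{-1/2}$ in the bulk and at the hard edge. For $n-k=O(n^{2/3})$ it is negligible against the soft edge spacing $\sigma n^{-1/6}$. In each of the scalings of \cite[\S5]{FN}, the particles thus have the same limits in distribution as the eigenvalues.

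\subsection{A necessary and sufficient condition}
When $p/N$ is unbounded, $\sigma\to\infty$ is not enough for a Gaussian limit. For instance, one may force all particles on line $N$ but the first into their lowest positions. Then $\kappa\le1$, while $\sigma$ can be arbitrarily large, and the next theorem rules out convergence.

\begin{thm}\label{iff}
For a sequence of domains with corners of size $(p,N)$, where $N\to\infty$ and $p$ is arbitrary, the following are equivalent.
\begin{enumerate}
\item[(i)] $\kappa\to\infty$ in probability.
\item[(ii)] For some sequence of scales $s$, the array $(y_i^{(k)}/s)$ converges in finite dimensional distributions to the anti-symmetric GUE minor process of unit variance.
\item[(iii)] For some sequence of scales $s$, the single particle $y_1^{(2)}/s$ converges in law to the absolute value of a standard normal variable.
\end{enumerate}
If $p=O(N)$, they hold if and only if $\sigma\to\infty$, and one may then take $s=\sigma$.
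\end{thm}
\begin{proof}
Given (i), let $n\to\infty$ so slowly that $\eta_n\to0$. Theorems \ref{main}(b) and \ref{coupling} give (ii), and (ii) contains (iii). If $p=O(N)$ and $\sigma\to\infty$, then theorems \ref{main}(a) and \ref{coupling} give (ii) with $s=\sigma$. Conversely (i) implies $\sigma\to\infty$, as $\kappa\le4V$. It remains to deduce (i) from (iii).

Write $y=y_1^{(2)}$. Its conditional law is proportional to $F_{2,1}$. For even $j\ge0$, repeated summation by parts using (\ref{Frec}) gives
\[
\sum_{x>0}B_j(x)F_{2,1}(x)=\sum_{x>0}B_{N-2+j}(x)F_{N,1}(x)=\frac12\sum_{a\in\Lambda}\frac{aB_{N-2+j}(a)}{\Pi'(a)} .
\]
Take the residue at infinity and divide by the case $j=0$. This shows that
\[
\E_\ell B_j(y)=\frac{(N-2)!}{(N-2+j)!}\,[z^{-j}]\,\frac{z^{2-j}b_{N-2+j}(z)}{\Pi(z)},
\]
where $[z^{-j}]$ extracts a coefficient of the expansion at infinity. For $j\le6$ and $q\le3$, the logarithm of the last fraction has $z^{-2q}$ coefficient $Q^{(q)}/q+O(N^{2q})$, in the notation of (\ref{Qq}). We have $\ell_1^2\le N^2(1+V)$, so $Q^{(q)}\le qN^{2q}(1+V)^q$. Also $Q^{(2)}\ge\ell_1^4-N^4$. Hence
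\begin{equation}\label{moments}
\begin{gathered}
\E_\ell y^2=V+\tfrac14,\qquad \E_\ell y^6\le C(1+V)^3,\\
\E_\ell y^4\ge(1-C/N)\big(3V^2+12\ell_1^4/N^4\big)-C(1+V).
\end{gathered}
\end{equation}

Assume (iii). Then $s\to\infty$, because $y\ge\frac12$. By (\ref{moments}) and the Paley--Zygmund inequality $\cP_\ell(y^2\ge V/2)\ge c$, so $W=V/s^2$ is tight. Fix $K$. On $\{W\le K\}$ the sixth moment of $y/s$ is bounded, and uniform integrability gives
\[
\limsup\E[(y/s)^4;W\le K]\le3 .
\]
By (iii) and tightness we also have $\liminf\E[(y/s)^2;W\le K]\ge1-\delta_K$, where $\delta_K\to0$ as $K\to\infty$. Inserting (\ref{moments}) in these two bounds, we obtain
\[
\limsup\E\Big[3(W-1)^2+12\Big(\frac{\ell_1}{Ns}\Big)^4;\ W\le K\Big]\le3-6(1-\delta_K)+3=6\delta_K .
\]
Thus $W\to1$ and $\ell_1/(Ns)\to0$ in probability. Since $\kappa=\binom N2s^2W/\ell_1^2$, this is (i).
\end{proof}

\section{Sharpness for the half hexagon}
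The half hexagon of \cite{FN} corresponds to $p$ non-intersecting paths of length $2N$ above a wall, and has a corner of size $(p,N)$. In our coordinates the law of one line is as follows.

\begin{prop}[Theorem 2.4 in \cite{FN}]\label{hahn}
For $2\le n\le N$ and $a=p+(n-1)/2$,
\[
\cP^{(n)}(y)\propto D_n(y)^2\prod_{i=1}^m\prod_{k=1}^{N-n}\big((a+k)^2-y_i^2\big),\qquad a\ge y_1>\dots>y_m>0 .
\]
\end{prop}

Take $n=2$ and give $y_1$ a random sign. Then $a\pm y_1$ is beta-binomial, with $2p+1$ trials and both parameters $N-1$. Its variance is $(2p+1)(2N+2p-1)/(4(2N-1))$, and so
\begin{equation}\label{sigmahex}
\sigma^2=\frac{p(N+p)}{2N-1}.
\end{equation}
For $p=N$ and in the units of \cite{FN}, this corresponds to the rescaling $x=\sqrt{8N}\lambda$, which corrects the constant printed in theorem 2.8 of the arXiv version.

\begin{thm}\label{sharp}
Let $\mu=\min(N,p)$. For the half hexagon, (\ref{twosided}) holds whenever $2\le n\le c\sqrt\mu$. Consequently, if $\mu\to\infty$ and $2\le n\le N$, then $\max_{2\le k\le n}\inf_s\Delta_k(s)\to0$ if and only if $n=o(\sqrt\mu)$.
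\end{thm}
\begin{proof}
By (\ref{sigmahex}) we have $(1+p/N)^2/\sigma^2\le4/\mu$, so the upper bound is theorem \ref{main}(a). The last assertion follows from the two bounds. We prove the lower bound, for $\eps^2:=n^2/\mu$ small and any $s>0$.

Put $S_q=\sum_i(y_i/\sigma)^q$. We have $\sigma^2\asymp p^2/\mu$, and $\sum_{k=1}^{N-n}(a+k)^{-q}\asymp\mu p^{-q}$ for $q=4,6$. Expanding the logarithm of the weight in proposition \ref{hahn} gives, for $y_1\le a/2$,
\begin{equation}\label{loglik}
\log\frac{\gamma_{n,s}(y)}{\cP^{(n)}(y)}=Z+O(S_6/\mu^2),\qquad Z=z_0+z_1S_2+z_2S_4,\qquad z_2\asymp1/\mu .
\end{equation}
Only the constants $z_0$ and $z_1$ depend on $s$. We show that no choice of them makes $Z$ small.

First let $y/\sigma$ be the positive spectrum of the $n\times n$ matrix $\ii A$ of unit variance. Write $\E_A$ and $\|\cdot\|_A$ for the corresponding expectation and $L^2$ norm. Then $S_q=\frac12\Tr(\ii A)^q$, so $Z$ is a polynomial of degree four in independent standard normal variables. By its Hermite expansion, $\|Z\|_A^2$ is at least the sum of the squares of its coefficients of degree four. The monomials $A_{ij}^4$ and $A_{ij}A_{jk}A_{kl}A_{li}$, with distinct indices, occur in $\Tr A^4$ with non-zero integer coefficients, and there are at least $cn^4$ of them. Hence
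\begin{equation}\label{Zlower}
\|Z\|_A\ge cz_2n^2\ge c\eps^2 .
\end{equation}
Gaussian hypercontractivity for polynomials of degree four \cite[Theorem 5.10]{Ja} gives $\E_AZ^4\le9^4\|Z\|_A^4$, and Wick's formula gives $\E_AS_6\le Cn^4$. Moreover (\ref{Zlower}), together with $\|S_4\|_A\le Cn^4$, $\Var S_2\ge2$ and $\E_AS_2\le n^2$, bounds $z_2$, $|z_1|$ and $|z_0|$ in turn by $Cn^6\|Z\|_A$.

We transfer these facts to the lattice law $\pi=\gamma_{n,\sigma}/\|\gamma_{n,\sigma}\|_1$. Consider $S_6$, or a product of at most four factors $S_2$ and $S_4$. Expand it into monomials, and expand both determinants in $\gamma_{n,\sigma}$. Its lattice sum becomes a sum of at most $n^4m!^2$ products of the one dimensional sums of lemma \ref{poisson}. So its expectations under $\pi$ and under $\E_A$ differ by at most $e^{Cn\log n-\sigma^2}$. Since $\sigma^2\ge\mu/2=n^2/(2\eps^2)$, for small $\eps$ we get
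\[
\E_\pi Z^2\ge\tfrac12\|Z\|_A^2,\qquad\E_\pi Z^4\le C\|Z\|_A^4,\qquad\E_\pi S_6\le Cn^4 .
\]

By the Paley--Zygmund and Markov inequalities there are absolute constants $c_2,K>0$ such that the event
\[
\mathcal B=\big\{|Z|\ge\|Z\|_A/2,\ S_6\le Kn^4\big\}
\]
has $\pi(\mathcal B)\ge2c_2$. The upper bound already proved gives $\cP^{(n)}(\mathcal B)\ge2c_2-C\eps^2\ge c_2$. On $\mathcal B$ we have $y_1^2\le K^{1/3}n^{4/3}\sigma^2\le C\eps^2p^2$, so (\ref{loglik}) applies, and its error term is $O(\eps^4)$. By (\ref{Zlower}) it follows that $|\gamma_{n,s}/\cP^{(n)}-1|\ge c\eps^2$ on $\mathcal B$. Summing against $\cP^{(n)}$ gives $\Delta_n(s)\ge c\eps^2$.
\end{proof}

\end{document}
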